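# The *n* Subobjects Lemma characterises peri-abelian categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simeu and Van der Linden proved the *n* Subobjects Lemma for Higgins commutators in algebraically coherent semi-abelian categories. We find the exact hypothesis: the lemma holds for all *n* if and only if the category is peri-abelian. The commutator form of this equivalence does not need Barr exactness. It follows that peri-abelian categories are precisely those satisfying (SH) and (NH). We also show that (SH) alone is equivalent to a decomposition of higher commutators into binary Huq commutators. Finally, we characterise the categories in which the two lower central series coincide. They include all algebraically distributive semi-abelian categories, which settles a question left open by Simeu and Van der Linden.

## 1. Introduction

### Known results

Write $[K_1,\dots,K_n]$ for the Higgins commutator of subobjects of $X$. Write $[K,L]_X$ for the Huq commutator, which is the normal closure of $[K,L]$. For $n\ge3$, the *$n$ Subobjects Lemma* is the assertion that

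$$[K_1,\dots,K_n]=\bigvee_{k=2}^n\,[K_2,\dots,K_{k-1},[K_1,K_k],K_{k+1},\dots,K_n]\tag{$\mathrm S_n$}$$

for all normal subobjects $K_1,\dots,K_n$ of any object $X$.

For algebraically coherent semi-abelian categories, Cigoli, Gray and Van der Linden proved $(\mathrm S_3)$ [CGV2, Theorem 7.1], and Simeu and Van der Linden proved every $(\mathrm S_n)$ [SV, Theorem 4.2]. The latter deduced that the two lower central series, with terms $[X,\dots,X]$ and $[\cdots[[X,X],X],\dots,X]$, coincide.

To my knowledge, algebraic coherence has remained the best general hypothesis for these results. It is, for example, the one used in the recent paper [GGV]. The formulas also hold trivially in arithmetical categories, where commutators of normal subobjects are intersections [GGHVV].

Algebraic coherence implies each of the following conditions on a semi-abelian category (see [CGV2, BB]).

* **(SH)**, "Smith is Huq". This is equivalent to $[K,L,X]\le[K,L]_X$ for all $K,L\lhd X$ [HV, Theorems 4.6 and 4.16].
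* **(NH)**: $[K,L]\lhd X$ for all $K,L\lhd X$. The conjunction (SH)+(NH) is equivalent to $[K,L,X]\le[K,L]$ for all $K,L\lhd X$ [CGV1, Proposition 6.1].
* Being **peri-abelian** in Bourn's sense: change of base in the fibration of points commutes with abelianisation. This is equivalent to $[K,K,X]\le[K,K]$ for all $K\lhd X$ [GV, Proposition 2.5].
* **Algebraic distributivity**: the canonical map $(Z\times K)+_Z(Z\times L)\to Z\times(K+L)$ is always invertible.

Berger and Bourn [BB] proved $[X,X,X]=[[X,X],X]$ under algebraic distributivity. The extension to longer commutators is left open in the introduction of [SV].

### New results

For $K\le X$ put $\overline K=K\vee[K,X]$. In a semi-abelian category this is the normal closure of $K$.

**Theorem A.** *In a finitely cocomplete homological category, the following are equivalent.*

* (a) *$[K,K,X]\le[K,K]$ for all $K\lhd X$.*
* (b) *$[K,L,X]\le[K,L]$ for all $K,L\lhd X$.*
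* (c) *$(\mathrm S_3)$ holds.*
* (d) *$(\mathrm S_n)$ holds for every $n\ge3$.*

*Under these conditions, arbitrary subobjects $K_1,\dots,K_n\le X$ with $n\ge2$ satisfy*

$$[K_1,\dots,K_n]\vee[K_1,\dots,K_n,X]=[\overline K_1,\dots,\overline K_n]=\bigvee_{k=2}^n[\overline K_2,\dots,[\overline K_1,\overline K_k],\dots,\overline K_n].\tag{1}$$

*In particular, a semi-abelian category satisfies every $(\mathrm S_n)$ if and only if it is peri-abelian, if and only if it satisfies* (SH)+(NH).

Thus the hypothesis of [SV, Theorem 4.2] is replaced by a necessary and sufficient one. Example 1 shows that it is strictly weaker, even among non-arithmetical varieties. The implication from peri-abelian to (SH)+(NH) also appears to be new.

The next theorem covers categories, such as non-associative rings, that satisfy (SH) but are not peri-abelian.

**Theorem B.** *In a semi-abelian category, the following are equivalent.*

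* (a) (SH) *holds.*
* (b) *$[K,L,M]\le[[K,L]_X,M]_X\vee[[L,M]_X,K]_X\vee[[M,K]_X,L]_X$ for all $K,L,M\lhd X$.*
* (c) *For all $n\ge2$ and $K_1,\dots,K_n\lhd X$, the subobject $[K_1,\dots,K_n]\vee[K_1,\dots,K_n,X]$ is the join of all nested binary Huq commutators that use each $K_i$ once, in any order and with any bracketing.*

When $X=K_1\vee\dots\vee K_n$, the term $[K_1,\dots,K_n,X]$ may be dropped in (1) and in Theorem B(c), by rules (R4) and (R5) below.

For $K\le X$ and $n\ge0$ define

$$\gamma_0(K,X)=K,\qquad\gamma_{n+1}(K,X)=[\gamma_n(K,X),X],\qquad\Gamma_n(K,X)=[K,\underbrace{X,\dots,X}_{n}].$$

Put $\gamma_n(X)=\gamma_n(X,X)$ and $\Gamma_n(X)=\Gamma_n(X,X)$. In a semi-abelian category, $X$ is *$n$-nilpotent* when $\gamma_n(X)=0$ and *$n$-folded* when $\Gamma_n(X)=0$ [BB].

**Theorem C.** *In a finitely cocomplete homological category:*

* (i) *$\Gamma_n(X)=\gamma_n(X)$ for all $X$ and $n$ if and only if $[\gamma_k(X),X,X]=[[\gamma_k(X),X],X]$ for all $X$ and $k$.*
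* (ii) *$\Gamma_n(K,X)=\gamma_n(K,X)$ for all $K\le X$ and $n$ if and only if $[K,X,X]=[[K,X],X]$ for all $K\le X$.*

*The conditions of Theorem A imply those in* (ii), *and hence those in* (i).

**Theorem D.** *In an algebraically distributive semi-abelian category, $\Gamma_n(K,X)=\gamma_n(K,X)$ for all $K\le X$ and all $n$. In particular, the two lower central series coincide. Moreover, every $(\mathrm S_n)$ holds for normal subobjects of nilpotent objects.*

Nilpotency cannot be dropped from the last assertion. Example 2 is an algebraically distributive variety in which $(\mathrm S_n)$ fails for every $n\ge3$.

The proofs rest on one formula, Lemma 2, valid in every finitely cocomplete homological category. It is a non-abelian analogue of the chain rule for cross-effects, and it builds on the cross-effect decompositions of Hartl, Loiseau and Van der Linden [HL, HV].

## 2. Preliminaries

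Throughout, the category is finitely cocomplete and *homological*: pointed, regular and protomodular. Such a category is semi-abelian when it is Barr exact. A *normal* subobject is a kernel. We write $fU$ for the direct image of $U$ under $f$. Direct images preserve finite joins.

Let $P=\coprod_{a\in\Lambda}Y_a$ be a finite coproduct. Its *coordinate idempotent* $d_a\colon P\to P$ is zero on $Y_a$ and the identity on the other summands. These idempotents commute, and $\bigcap_a\ker d_a$ is the co-smash product of the $Y_a$.

For a nonempty finite family of subobjects $K_a\le X$, the Higgins commutator $[K_a]_{a\in\Lambda}$ is the image of their co-smash product under $\coprod K_a\to X$. In particular $[K]=K$.

We use the following rules from [HV, Propositions 2.21 and 2.22].

* **(R1)** Commutators are symmetric and monotone, and vanish if an entry is $0$.
* **(R2)** $f[K_1,\dots,K_n]=[fK_1,\dots,fK_n]$.
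* **(R3)** $[[K_1,\dots,K_i],K_{i+1},\dots,K_n]\le[K_1,\dots,K_n]$.
* **(R4)** $[K_1,K_1,K_2,\dots,K_n]\le[K_1,K_2,\dots,K_n]$.
* **(R5)** $[K_1,\dots,K_n,L\vee M]=[K_1,\dots,K_n,L]\vee[K_1,\dots,K_n,M]\vee[K_1,\dots,K_n,L,M]$.

Rule (R2) is usually stated for regular epimorphisms. For monomorphisms it is immediate from the definition, so it holds for all morphisms. We often use (R1) without comment.

Call $K\le X$ *invariant* if $[K,X]\le K$. Normal subobjects are invariant by (R1) and (R2). In a semi-abelian category the converse holds [MM, Theorem 6.3], and finite joins of normal subobjects are normal. Rules (R1) and (R4) give:

* **(R6)** If one entry of a commutator lies in an invariant subobject $K$, then the commutator lies in $K$.

For subobjects of $X$ put

$$\langle K_1,\dots,K_n\rangle=[K_1,\dots,K_n]\vee[K_1,\dots,K_n,X].$$

Denote the two terms on the right by $C$ and $C'$. By (R3)–(R5),

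$$[C\vee C',X]=[C,X]\vee[C',X]\vee[C,C',X]\le C'.$$

Hence $\langle K_1,\dots,K_n\rangle$ is invariant. For $n=1$ this shows that $\overline K=\langle K\rangle$ is the least invariant subobject containing $K$, and that $[\overline K,X]=[K,X]$.

Angle brackets and bars depend on the ambient object. By (R2), they are preserved by regular epimorphisms.

## 3. A covering formula

A subobject $U$ is *stable* under an endomorphism $e$ if $eU\le U$. Intersections, joins and commutators of stable subobjects are stable.

**Lemma 1.** *Let $e$ be an idempotent endomorphism of $S$, and let $U\le S$ be stable under $e$.*

* (a) *$U=(U\cap\ker e)\vee eU$.*
* (b) *If $f\colon S\to S'$ satisfies $fe=e'f$ for an idempotent $e'$ of $S'$, then $f(U\cap\ker e)=fU\cap\ker e'$.*

*Proof.* The map $U\to eU$ induced by $e$ is split by the inclusion and has kernel $U\cap\ker e$. Protomodularity gives (a).

For (b), $f$ induces a levelwise regular epimorphism of split epimorphisms, from $U\to eU$ to $fU\to e'fU$. In a regular Mal'tsev category, and so in a homological one, such a square is a regular pushout [SV, Lemma 2.3]. This means that the comparison map $U\to fU\times_{e'fU}eU$ is a regular epimorphism. The induced map between the kernels is a pullback of the comparison map, so it is a regular epimorphism too. ∎

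Now let $(e_j)_{j\in J}$ be a nonempty finite family of commuting idempotents of $S$. Put

$$N_j=\ker e_j,\qquad N_I=\bigcap_{j\in I}N_j.$$

Say that $T\le S$ has *type* $I\subseteq J$ if $e_j$ is zero on $T$ for $j\in I$ and the identity on $T$ for $j\notin I$. There is a largest subobject $S^I$ of type $I$, given by an intersection of kernels and equalisers. Note that $S^J=N_J$. For $U\le S$ put $U^I=U\cap S^I$.

If $U$ is stable under all the idempotents, then so are $U\cap N_j$ and $e_jU$. Applying Lemma 1(a) for each $j$ in turn therefore gives

$$U=\bigvee_{I\subseteq J}U^I.\tag{2}$$

Consider the coordinate idempotents of $P=\coprod_{a\in\Lambda}Y_a$. The largest subobject fixed by all $d_a$ with $a\notin A$ is $\coprod_{a\in A}Y_a$. Hence, by the definition of the commutator,

$$P^\emptyset=0,\qquad P^A=[Y_a]_{a\in A}\quad\text{for }\emptyset\ne A\subseteq\Lambda.\tag{3}$$

**Lemma 2 (covering formula).** *Let $(e_j)_{j\in J}$ be as above, and let $\Lambda=\Lambda_1\sqcup\dots\sqcup\Lambda_m$ be a finite set, with $m\ge1$. For $a\in\Lambda$ let $T_a\le S$ have type $I_a$, and put $U_k=\bigvee_{a\in\Lambda_k}T_a$. Call $A\subseteq\Lambda$ a* cover *if it meets every $\Lambda_k$ and $\bigcup_{a\in A}I_a=J$. Then*

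$$[U_1,\dots,U_m]\cap N_J=\bigvee_{A\text{ a cover}}[T_a]_{a\in A}.$$

*Proof.* Let $P=\coprod_{a\in\Lambda}T_a$, with coordinate idempotents $d_a$ and canonical map $f\colon P\to S$. For $B\subseteq\Lambda$ let $d_B$ be the composite of the $d_a$ with $a\in B$. Put $B_j=\{a:j\in I_a\}$. Checking on each summand gives $fd_{B_j}=e_jf$. Define

$$C=\bigcap_{k=1}^m\ker d_{\Lambda_k},\qquad E=C\cap\bigcap_{j\in J}\ker d_{B_j}.$$

By definition, $C$ is the commutator of the $m$ subobjects $\coprod_{a\in\Lambda_k}T_a$ of $P$. So $fC=[U_1,\dots,U_m]$ by (R2).

Any intersection of subobjects of the form $\ker d_B$ is stable under every $d_a$. Applying Lemma 1(b) once for each $j$, we obtain

$$fE=[U_1,\dots,U_m]\cap N_J.$$

On $P^A$, the map $d_B$ is zero if $A$ meets $B$, and is the identity otherwise. The covers are exactly the sets meeting every $\Lambda_k$ and every $B_j$. So $E\cap P^A$ equals $P^A$ if $A$ is a cover, and is $0$ otherwise. By (2), $E$ is the join of the $P^A$ over all covers. Apply $f$, using (3) and (R2). ∎

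**Lemma 3 (Leibniz rule).** *Let $e$ be an idempotent of $S$ with kernel $N$. Let $U_1,\dots,U_m$ be stable, and put $U_k'=U_k\cap N$. Then:*

* (a) $[U_1,\dots,U_m]\cap N\le\bigvee_k\big([U_1,\dots,U_k',\dots,U_m]\vee[U_1,\dots,U_k',U_k,\dots,U_m]\big)\le\bigvee_k\langle U_1,\dots,U_k',\dots,U_m\rangle$.
* (b) $(U_1\vee\dots\vee U_m)\cap N\le\overline{U_1'\vee\dots\vee U_m'}$.

*Proof.* Use Lemma 2 for the single idempotent $e$, with $U_k=U_k'\vee eU_k$. Here $U_k'$ has type $J$ and $eU_k$ has type $\emptyset$, so every cover contains an entry $U_k'$ for some $k$.

For (a), keep that entry, enlarge every other entry to the $U_i$ of its block, and remove repetitions by (R4).

For (b), put all $2m$ subobjects in one block and use (R6). ∎

Given $K_1,\dots,K_n\le X$, their *standard coproduct* is

$$S=Y_1+\dots+Y_n+X,$$

where $Y_i$ is a copy of $K_i$. It comes with a canonical split epimorphism $f\colon S\to X$. We equip it with the coordinate idempotents $e_1,\dots,e_n$ of the summands $Y_i$. Each $N_I$ is normal in $S$ and stable under every $e_j$.

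**Lemma 4.** *In the standard coproduct, for $\emptyset\ne I\subseteq\{1,\dots,n\}$,*

$$N_I=\langle N_i\rangle_{i\in I}\qquad\text{and}\qquad fN_I=\langle K_i\rangle_{i\in I}.$$

*In particular $fN_i=\overline K_i$.*

*Proof.* Write $S=\big(\coprod_{i\in I}Y_i\big)+R$, where $R$ collects the remaining summands. Apply (2) and (3) to $N_I$, using the coordinate idempotents of these $|I|+1$ summands. Only types containing $I$ contribute. Therefore

$$N_I=[Y_i]_{i\in I}\vee[(Y_i)_{i\in I},R]\le\langle Y_i\rangle_{i\in I}\le\langle N_i\rangle_{i\in I}\le N_I,$$

where the last step is (R6). All these subobjects are thus equal. Now apply $f$ to $N_I=\langle Y_i\rangle_{i\in I}$. ∎

## 4. Proof of Theorem A

The implications (d)⇒(c) and (b)⇒(a) are trivial.

**(c)⇒(b).** For $K,L\lhd X$ we have $[X,K,L]=[[X,K],L]\vee[K,[X,L]]\le[K,L]$.

**(a)⇒(b).** Let $S$ be the standard coproduct of $K,L\lhd X$. Put

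$$E=N_1\cap N_2,\qquad M=\ker(e_1e_2).$$

The subobject $M$ is stable under $e_1$ and $e_2$, contains $N_1$ and $N_2$, and satisfies $e_1M\le N_2$. Hence $M=N_1\vee N_2$ by Lemma 1(a).

Lemma 4 and hypothesis (a), applied to $M\lhd S$, give

$$E=\langle N_1,N_2\rangle\le\langle M,M\rangle=[M,M].$$

By Lemma 3(a) for $e_1$, and (R4),

$$E\le[M,M]\cap N_1\le[N_1,M]\vee[N_1,M,M]=[N_1,M].$$

By Lemma 3(a) for $e_2$,

$$E\le[N_1,M]\cap N_2\le[E,M]\vee[E,N_1,M]\vee[N_1,N_2]\vee[N_1,N_2,M].$$

The second term on the right lies in the fourth. For the first and fourth, (R5) and (R4) give

$$\begin{aligned}
[E,M]&=[E,N_1]\vee[E,N_2]\vee[E,N_1,N_2]\le[N_1,N_2],\\
[N_1,N_2,M]&=[N_1,N_2,N_1]\vee[N_1,N_2,N_2]\vee[N_1,N_2,N_1,N_2]\le[N_1,N_2].
\end{aligned}$$

So $E\le[N_1,N_2]$. Applying $f$ and Lemma 4 yields $\langle K,L\rangle\le[K,L]$, which is (b).

**(b)⇒(1) and (d).** We prove (1) by induction on $n$, for all objects and all subobjects at once. Let $S$ be the standard coproduct of $K_1,\dots,K_n\le X$. By Lemma 4 and (b),

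$$N_1\cap N_k=[N_1,N_k]\qquad(2\le k\le n).\tag{4}$$

For $n=2$, applying $f$ to (4) gives (1).

Let $n\ge3$. By the induction hypothesis, angle brackets and square brackets agree on any $n-1$ normal subobjects of $S$. In particular, Lemma 4 gives $N_2\cap\dots\cap N_n=[N_2,\dots,N_n]$. Therefore

$$\begin{aligned}
N_1\cap\dots\cap N_n&=[N_2,\dots,N_n]\cap N_1\\
&\le\bigvee_{k=2}^n\langle N_2,\dots,N_1\cap N_k,\dots,N_n\rangle&&\text{by Lemma 3(a)}\\
&=\bigvee_{k=2}^n[N_2,\dots,[N_1,N_k],\dots,N_n]&&\text{by induction and (4)}\\
&\le[N_1,\dots,N_n]&&\text{by (R3)}\\
&\le N_1\cap\dots\cap N_n&&\text{by (R6).}
\end{aligned}$$

All these subobjects are equal. Applying $f$ and Lemma 4 gives (1). For normal $K_i$ we have $\overline K_i=K_i$, so $(\mathrm S_n)$ follows. ∎

**Corollary.** *Under the conditions of Theorem A, invariant subobjects $K_1,\dots,K_n$ of $X$, with $n\ge2$, satisfy*

$$[K_1,\dots,K_n]=\bigvee_\sigma[\cdots[[K_1,K_{\sigma(2)}],K_{\sigma(3)}],\dots,K_{\sigma(n)}],$$

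*where $\sigma$ runs over the $(n-1)!$ permutations of $\{2,\dots,n\}$.*

*Proof.* By (1), the subobject $[K_1,K_k]=\langle K_1,K_k\rangle$ is invariant. In the $k$-th term on the right of (1), move it to the first position and use induction on $n$. ∎

## 5. Proof of Theorem B

The implication (c)⇒(b) follows from the case $n=3$. If (b) holds, take $M=X$. Each term on the right then lies in $[K,L]_X$, which gives (SH).

Now assume (SH). Since $\langle U,V\rangle$ is normal and contains $[U,V]$, this means that

$$\langle U,V\rangle=[U,V]_S\qquad\text{for all }U,V\lhd S.\tag{5}$$

**Step 1.** Let $e$ be an idempotent of an object $S$, with kernel $N$, and let $U,V\lhd S$ be stable. We claim that

$$[U,V]_S\cap N\le[U\cap N,V]_S\vee[U,V\cap N]_S\vee[[U,V]_S,N]_S.\tag{6}$$

Let $R$ be the right side, which is normal, and put $C=[U,V]$. Lemma 3(a) and (5) give $C\cap N\le R$. Using them again, together with (R6), we get

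$$[C,S]\cap N\le\langle C\cap N,S\rangle\vee\langle C,N\rangle\le R\vee\langle\overline C,N\rangle=R.$$

Since $[U,V]_S=C\vee[C,S]$, Lemma 3(b) proves (6).

**Step 2.** In the standard coproduct of $K_1,\dots,K_n\lhd X$, we claim that for $|I|\ge2$,

$$N_I=\bigvee_{I=A\sqcup B}[N_A,N_B]_S,\tag{7}$$

where $A$ and $B$ are nonempty. (A join of this shape, with empty parts allowed, occurs in the description of higher central extensions in [RV].)

The inclusion $\ge$ follows from (R6) and the normality of $N_I$. For $|I|=2$, equality follows from Lemma 4 and (5).

Suppose (7) holds for $I$, and let $j\notin I$. Intersect (7) with $N_j$, and apply Lemma 3(b) and then (6). Since $[N_A,N_B]_S\le N_I$, this gives

$$N_{I\cup\{j\}}\le[N_I,N_j]_S\vee\bigvee_{I=A\sqcup B}\big([N_{A\cup\{j\}},N_B]_S\vee[N_A,N_{B\cup\{j\}}]_S\big).$$

So (7) holds for $I\cup\{j\}$.

**Step 3.** Applying $f$ to (7) gives

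$$\langle K_i\rangle_{i\in I}=\bigvee_{I=A\sqcup B}\big[\langle K_i\rangle_{i\in A},\langle K_i\rangle_{i\in B}\big]_X.\tag{8}$$

For $K,L,M\lhd X$, condition (SH) gives $[K,L,M]\le[K,L]_X$. By (R5), it follows that

$$[K,L\vee M]_X=[K,L]_X\vee[K,M]_X.$$

We may therefore expand (8) recursively until all index sets are singletons, where $\langle K_i\rangle=K_i$. The result is the join in (c). ∎

## 6. Proof of Theorem C

By (R3),

$$\gamma_{k+2}(K,X)\le[\gamma_k(K,X),X,X]\le\Gamma_{k+2}(K,X).$$

This proves the "only if" parts of (i) and (ii). It also shows that $\gamma_n\le\Gamma_n$ always holds.

We prove both "if" parts by induction on $n$, for all objects at once. In case (i), put $K=X$. The cases $n\le1$ are trivial, so let $n\ge2$.

Let $S=Y_0+Y_1+\dots+Y_n$, where $Y_0$ is a copy of $K$ and the other summands are copies of $X$. Use all coordinate idempotents, so that $J=\{0,\dots,n\}$. The canonical split epimorphism $f\colon S\to X$ maps $S^J$ onto $\Gamma_n(K,X)$.

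Put $H=S$ in case (i) and $H=Y_0$ in case (ii). Let

$$G=\gamma_{n-2}(H,S).$$

Then $G$ is stable under every $e_j$, and $fG=\gamma_{n-2}(K,X)$. The induction hypothesis gives $\Gamma_{n-1}(H,S)=[G,S]$. We claim that

$$S^J\le[G,S],\qquad\text{and}\qquad G^I\le[G,S]\ \text{ whenever }|I|\ge n.\tag{9}$$

Indeed, let $|I|\ge n$. In case (i), and in case (ii) when $0\in I$, formula (3) and (R4) give $S^I\le\Gamma_{n-1}(H,S)$. In case (ii) with $0\notin I$, we have $G^I=0$, because $G\le N_0$. This proves (9).

Now apply Lemma 2 to $G=\bigvee_IG^I$ and $S=\bigvee_{I'}S^{I'}$. It expresses $S^J=[G,S]\cap N_J$ as a join of commutators indexed by covers. Each of them lies in $[G,S,S]$:

* A commutator with at least three entries has an entry in $G$, so it lies in $[G,S,S]$ by (R4).
* A commutator with two entries has the form $[G^I,S^{I'}]$ with $I\cup I'=J$. If $|I'|\ge2$, then $S^{I'}\le[S,S]$ by (3) and (R4). The commutator then lies in $[G,[S,S]]\le[G,S,S]$.
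* If instead $|I'|\le1$, then $|I|\ge n$. By (9), the commutator lies in $[[G,S],S]\le[G,S,S]$.

Hence $S^J\le[G,S,S]$. Applying $f$ and the hypothesis gives

$$\Gamma_n(K,X)\le[\gamma_{n-2}(K,X),X,X]=\gamma_n(K,X).$$

This completes the induction.

Finally, under the conditions of Theorem A, formula (1) for $(K,X,X)$ gives

$$[K,X,X]\le[[\overline K,X],X]=[[K,X],X].$$

The reverse inclusion is (R3). ∎

## 7. Proof of Theorem D

**Lemma 5.** *In an algebraically distributive semi-abelian category, all subobjects $Z,K,L\le X$ satisfy*

$$[Z,K,L]\le\langle[Z,K],L\rangle\vee\langle[Z,L],K\rangle.$$

*Proof.* By (R1) and (R2), it suffices to prove this in $S=Z+K+L$. Use the three coordinate idempotents of $S$, and put

$$D=[Z,K,L]=N_J,\qquad U=[Z,K],\qquad V=[Z,L],\qquad T=\langle U,L\rangle\vee\langle V,K\rangle.$$

The subobject $T$ is normal, and $T\le D$ by (R6).

Let $q$ be the quotient of $S$ by $\overline U\vee\overline V$. The restriction of $q$ to $Z+K$ kills $U$, which is the kernel of the regular epimorphism $Z+K\to Z\times K$. So this restriction factors through $Z\times K$. The same holds with $L$ in place of $K$. Hence $q$ factors through the canonical map

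$$S\to(Z\times K)+_Z(Z\times L)\cong Z\times(K+L).$$

The kernel of this map is $[Z,K\vee L]$, which contains $D$ by (R5). Therefore $D\le\overline U\vee\overline V$.

Put $F=Z\vee K$. Then $U\lhd F$ and $S=F\vee L$, so

$$[U,S]=[U,F]\vee[U,L]\vee[U,F,L]\le U\vee T.$$

Thus $\overline U\le U\vee T$, and similarly $\overline V\le V\vee T$. It follows that

$$D=(U\vee V\vee T)\cap N_J.$$

Apply Lemma 2 with the single block $U,V,T$. The types of $U$ and $V$ are distinct two-element subsets of $J$, and $T$ has type $J$. A cover containing $T$ contributes a subobject of $T$, by (R6). The only other cover contributes $[U,V]\le[U,Z,L]\le T$. Hence $D\le T$. ∎

*Proof of Theorem D.* Lemma 5 for the triple $(K,X,X)$ gives

$$[K,X,X]\le[[K,X],X]\vee[[K,X],X,X]=[[K,X],X].$$

The reverse inclusion is (R3), so Theorem C(ii) proves the first assertion.

Now suppose $\gamma_c(X)=0$, and let $K,L\lhd X$. Put $K_i=\gamma_i(K,X)\le K$ and $L_j=\gamma_j(L,X)\le L$. Lemma 5 with $Z=X$ gives

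$$[K_i,L_j,X]\le[K,L]\vee[K_{i+1},L_j,X]\vee[K_i,L_{j+1},X].$$

The left side vanishes when $i\ge c$ or $j\ge c$. Descending induction on $i+j$ therefore gives $[K,L,X]\le[K,L]$.

The $c$-nilpotent objects form a Birkhoff subcategory [BB]. It is therefore semi-abelian, and its subobjects, normal subobjects and images are those of the ambient category.

Its finite coproducts are the reflections of the ambient coproducts. The reflection maps are regular epimorphisms that commute with the coordinate idempotents. By Lemma 1(b), they map co-smash products onto co-smash products. So Higgins commutators in the subcategory agree with the ambient ones.

The subcategory thus satisfies condition (b) of Theorem A, and hence every $(\mathrm S_n)$. ∎

**An application.** Gran, Gray and Volpe [GGV] prove two results about a regular epimorphism $X\to Y$ with kernel $K$ in a semi-abelian category. First, it is central relative to the $n$-folded objects exactly when $\Gamma_n(K,X)=0$. Second, under algebraic coherence, it is central relative to the $n$-nilpotent objects exactly when $\gamma_n(K,X)=0$. Combining their first result with Theorems C and D extends the second to all peri-abelian categories and to all algebraically distributive semi-abelian categories.

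## 8. Two examples

Both examples are varieties of $\Omega$-groups, and hence semi-abelian. Algebras need not have a unit. Since the underlying groups are abelian, $\prod_a(1-d_a)$ is an additive projection of a finite coproduct onto the co-smash product.

### Example 1: peri-abelian, but not algebraically distributive or coherent

Consider associative $\mathbb F_2$-algebras with a trilinear operation $t$ satisfying

$$t(x,y,z)^2=t(x,y,z).$$

This variety contains all associative $\mathbb F_2$-algebras, with $t=0$. In particular it is not arithmetical.

*The variety is peri-abelian.* Let $K\lhd X$, and let $K^2\subseteq[K,K]$ be the span of all products of two elements of $K$. If one argument of $t$ lies in $K$, then the value is an idempotent element of $K$, so it lies in $K^2$. Together with associativity, this shows that $K^2$ is an ideal for both operations.

The coproduct $K+K+X$ is spanned by monomials in elements of its summands. The projection above fixes the monomials that involve all three summands and kills the others. So $[K,K,X]$ is spanned by values of monomials having at least two leaves in $K$.

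In such a monomial, take the smallest submonomial containing two chosen leaves in $K$. Its value is either a product of two elements of $K$, or a value of $t$ with an argument in $K$. It therefore lies in $K^2$, and so does the value of the whole monomial. Hence $[K,K,X]\le[K,K]$, and every $(\mathrm S_n)$ holds by Theorem A.

*The variety is not algebraically distributive.* Take $X=\mathbb F_2^3$ with componentwise multiplication and standard basis $b_1,b_2,b_3$. Define

$$t(x,y,z)=x_1y_2z_3\,b_1.$$

Let $Z,K,L$ be the subalgebras spanned by $b_1,b_2,b_3$ respectively. The operation $t$ vanishes on $Z\oplus K$ and on $Z\oplus L$, so these subalgebras are direct products. Thus $[Z,K]=0=[Z,L]$.

However, $b_1=t(b_1,b_2,b_3)$ lies in $[Z,K,L]$. By Lemma 5 the variety is not algebraically distributive, and so it is not algebraically coherent.

### Example 2: algebraically distributive, but every $(\mathrm S_n)$ fails

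Consider commutative associative $\mathbb F_2$-algebras with a unary operation $t$, not assumed additive, satisfying

$$x^2t(x)=t(x),\qquad t(y^2x)=y^2t(x).$$

The first identity gives $t(0)=0$.

*The variety is algebraically distributive.* Suppose $ab=0$. Then $t(a)b=a^2t(a)b=0$, and

$$t(a+b)=(a^2+b^2)\,t(a+b)=t(a^3)+t(b^3)=t(a)+t(b).$$

Take morphisms $Z\times K\to Q$ and $Z\times L\to Q$ with a common restriction $w\colon Z\to Q$. Their restrictions to $K$ and $L$ induce a morphism $g\colon K+L\to Q$.

By the first computation, the annihilator of $w(Z)$ is a subalgebra. It contains $g(K)$ and $g(L)$, so it contains the image of $g$. By the second computation, $(z,p)\mapsto w(z)+g(p)$ is then a morphism $Z\times(K+L)\to Q$. It is the unique morphism extending the two given ones. So $Z\times(K+L)$ is the required pushout.

*The formula $(\mathrm S_n)$ fails.* Fix $n\ge3$ and put $m=n-1$. Let $V=\mathbb F_2^m$, with standard basis $b_1,\dots,b_m$. Let $X=\mathbb F_2\cdot1\oplus V$, where $1$ is a unit and $V^2=0$. For $v\in V$ define

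$$t(v)=0,\qquad t(1+v)=v_1v_2\cdots v_m\,b_1.$$

Elements of $V$ have square $0$ and the other elements have square $1$, so both identities hold.

The subalgebra $V$ is the kernel of the projection $X\to\mathbb F_2$, where $t=0$ on $\mathbb F_2$. Multiplication and $t$ vanish on $V$, so $[V,V]=0$.

Take $K_1=X$ and $K_2=\dots=K_n=V$. Each term on the right of $(\mathrm S_n)$ has at least two entries, all contained in $V$. The right side is therefore $0$.

Put $b_0=1$, and let $y_i$ be the copy of $b_i$ in the summand $K_{i+1}$ of $K_1+\dots+K_n$. Project $t(y_0+\dots+y_m)$ onto the co-smash product and map the result to $X$. This shows that $[X,V,\dots,V]$ contains

$$\sum_{I\subseteq\{0,\dots,m\}}t\Big(\sum_{i\in I}b_i\Big)=t(1+b_1+\dots+b_m)=b_1\ne0.$$

So $(\mathrm S_n)$ fails. By Theorem D, the two lower central series nevertheless coincide in this variety.

Together, the examples show that being peri-abelian and being algebraically distributive are independent conditions. Each is strictly weaker than algebraic coherence.
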